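# Mirror quartic families by Riemann–Roch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doran, Harder, Novoseltsev and Thompson proved that a non-isotrivial family of mirror quartic K3 surfaces is determined by its map to the moduli space. We give a proof that uses no Torelli theorem, periods or transcendental lattice. Five functions on the generic fibre lie in a four-dimensional Riemann–Roch space. The linear relation between them gives the equation of the surface and leaves no room for a twist.

## 1. The theorem

Let $M=H\oplus E_8^2\oplus\langle-4\rangle$, where $H$ is the hyperbolic plane and root lattices are negative definite. Let $U$ be a smooth connected quasi-projective complex curve, and put $K=\mathbb C(U)$.

An *$M$-polarized family* [DHNT1, Definition 2.1] is a smooth projective morphism $\pi:X\to U$ with K3 fibres, together with a trivial local subsystem $L\subset R^2\pi_*\mathbb Z$. Each $L_p$ must be a primitive sublattice of $\mathrm{NS}(X_p)$ that is isometric to $M$ and contains an ample class. The *generalized functional invariant* sends $p$ to the point of moduli of $X_p$, that is, to its isomorphism class as a polarized surface.

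**Theorem.** *Let $X$ and $X'$ be non-isotrivial $M$-polarized families over $U$ whose very general fibres have Néron–Severi lattice $M$.*

*(a) The generic fibre $X_K$ is birational over $K$ to $xyz(1-x-y-z)=\lambda$ for some $\lambda\in K^*$.*

*(b) If $X_p\cong X'_p$ for uncountably many $p$, then $X\cong X'$ over $U$. In particular, $X$ is determined up to isomorphism by its generalized functional invariant.*

**Previous work.** The last assertion is the main theorem of [DHNT1] (Theorem 2.3). Its proof obtains local analytic isomorphisms from the global Torelli theorem. It then glues them by excluding automorphisms, using Nikulin's results on automorphism groups and discriminant forms and the irreducibility of the transcendental Hodge structure. The same argument is applied to other lattices in [DHNT2, Theorem 2.2]. I know of no other proof.

**What is new.** We replace that machinery by one dimension count, Proposition 2, modelled on the derivation of the Weierstrass equation. It produces an explicit algebraic isomorphism, so nothing has to be glued. It also gives (a) directly, whereas [DHNT1] needs a separately constructed modular family.

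Section 4 settles a point that the earlier proof passes over: fibrewise isomorphic K3 families can differ by flops unless their ample classes are matched [AE, §2]. The proof is complete at the end of that section, and the appendices are supplements.

**Tools.** Besides Riemann–Roch and the Hodge index theorem, we use three standard facts. The first two concern K3 surfaces over algebraically closed fields of characteristic zero [Hu, Chapters 8, 11 and 14].

**(A)** The group $W$ generated by reflections in $(-2)$-classes acts simply transitively on the chambers of the positive cone. The ample cone is a chamber, and its walls correspond to the smooth rational curves, or *$(-2)$-curves*. Thus an isometry of Néron–Severi lattices that takes an ample class to an ample class matches the $(-2)$-curves. Any isometry can be adjusted by $\pm W$ to have this property.

**(B)** Up to $\pm W$, any summand $H$ of $\mathrm{NS}$ is spanned by the fibre and a section of an elliptic fibration. The fibre components missing that section span the root sublattice $R$ of $H^\perp$, and the Mordell–Weil group is $H^\perp/R$.

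**(C)** (Matsusaka–Mumford [MM].) Given two smooth projective K3 families over $U$, an isomorphism of generic fibres that takes a relatively ample class to a relatively ample class extends to an isomorphism over $U$.

## 2. The normal form

Let $V$ be the set of $v=(v_0,v_1,v_2,v_3)\in\mathbb Z_{\ge0}^4$ with $\sum v_i=4$ and at most two nonzero entries. These are the 22 lattice points on the edges of a tetrahedron: four corners, and three more on each edge.

A *tetrahedron* on a K3 surface is a family $T=(C_v)_{v\in V}$ of distinct $(-2)$-curves such that, for $u\neq v$, we have $C_u\cdot C_v=1$ if $u,v$ are consecutive on an edge and $C_u\cdot C_v=0$ otherwise.

**Lemma 1.** *Over an algebraically closed field of characteristic zero, every K3 surface with $\mathrm{NS}\cong M$ contains a tetrahedron.*

*Proof.* By (A), one example suffices. Take the minimal resolution of a very general quartic $x_0x_1x_2x_3=\lambda w^4$, where $w=\sum x_i$. Its Néron–Severi lattice is $M$ ([Do, §8]; see also [Ha, Theorem 4.10]). The four lines $x_i=w=0$ and the exceptional chains over the six $A_3$ points $x_i=x_j=w=0$ form a tetrahedron. ∎

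Appendix A proves this lemma without the citation.

Given a tetrahedron, put
$$D=\sum_v C_v,\qquad D_i=\sum_v v_iC_v\quad(0\le i\le3).$$

**Proposition 2.** *Let $S$ be a K3 surface over a field $k$, with a tetrahedron whose curves are defined over $k$. There are $f_0,\dots,f_3\in k(S)$, unique up to a common scalar, with $\operatorname{div}f_i=D_i-D$ and with constant sum $b$. Their product is a constant $a\neq0$, and $(f_1,f_2,f_3)$ maps $S$ birationally onto*
$$xyz(b-x-y-z)=a.$$

*Proof.* Each of $D,D_0,\dots,D_3$ has degree $1$ on the four corner curves and degree $0$ on the other $C_v$. Hence $D^2=4$ and
$$D\cdot(D_i-D)=(D_i-D)^2=0.$$
By the Hodge index theorem $D_i-D$ is numerically trivial, and so principal, because $S$ is a K3 surface. Choose $f_i$ with this divisor. Since $\sum D_i=4D$, the product of the $f_i$ is a nonzero constant.

The divisor $D$ is reduced and connected, so $H^1(\mathcal O_S(-D))=0$. Riemann–Roch gives $h^0(D)=2+D^2/2=4$. The five functions $1,f_0,\dots,f_3$ therefore satisfy a nontrivial relation
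$$\alpha_0f_0+\alpha_1f_1+\alpha_2f_2+\alpha_3f_3=b.$$
Along $C_{(0,0,2,2)}$, the functions $f_0,f_1$ have poles and $f_2,f_3$ do not. Thus $\alpha_0=0$ if and only if $\alpha_1=0$. By symmetry, every nontrivial relation has all $\alpha_i\ne0$, so the relation is unique up to a scalar. Replacing $f_i$ by $\alpha_if_i$ proves existence and uniqueness. Moreover, $1,f_1,f_2,f_3$ is a basis of $H^0(D)$.

The curves $C_v$ through any one point have their indices on a single edge, so the $D_i$ have no common point. Hence $|D|$ defines a morphism from $S$ to the quartic
$$aw^4-bxyzw+xyz(x+y+z)=0.$$
This quartic is irreducible, by Eisenstein's criterion at the prime $x$. Since $D^2=4$, the morphism is surjective of degree one. ∎

When $b\ne0$, we scale so that $b=1$. The $f_i$ are then **unique**, so
$$\lambda(S,T):=f_0f_1f_2f_3\in k^*$$
is an invariant of the pair $(S,T)$. It determines $S$ over $k$, since birational K3 surfaces are isomorphic.

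## 3. The generic fibre

For very general $p$, specialization identifies $\mathrm{NS}(X_{\bar K})$ with $\mathrm{NS}(X_p)=L_p$. The Galois group acts trivially on this lattice, because $L$ has trivial monodromy. A $(-2)$-curve is the only effective divisor in its class, so every $(-2)$-curve on $X_{\bar K}$ is defined over $K$.

By Lemma 1, $X_K$ contains a tetrahedron $T$. Apply Proposition 2. For all but finitely many $p$, the curves $C_v$ specialize to a tetrahedron $T_p$ on $X_p$, and the $f_i$ specialize to its functions.

If $b=0$, these fibres are all birational to $xyz(x+y+z)=1$, so $X$ is isotrivial. Hence $b\neq0$, and (a) holds with $\lambda=\lambda(X_K,T)$.

Now suppose that $X_p\cong X'_p$ for uncountably many $p$, which we may take to be very general. Each such isomorphism carries $T_p$ to a tetrahedron on $X'_p$. By (A), this is the specialization of a tetrahedron $T'$ on $X'_K$. There are only countably many $T'$, so one of them occurs for infinitely many $p$. With $\lambda'=\lambda(X'_K,T')$, we get
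$$\lambda(p)=\lambda(X_p,T_p)=\lambda(X'_p,T'_p)=\lambda'(p)$$
for infinitely many $p$. Thus $\lambda=\lambda'$, and $f_i\mapsto f'_i$ defines an isomorphism $X_K\cong X'_K$.

## 4. Extending over the whole curve

Write $S=X_K=X'_K$ and $M=\mathrm{NS}(S_{\bar K})$. By summing Galois conjugates and taking closures, a multiple of any class in $M$ is represented by a divisor on $X$, and likewise on $X'$.

To apply (C), it remains to match ample classes by an automorphism of $S$. Let
$$G=W\cdot\mathrm{Aut}_K(S)\subset O(M).$$
This is a group because $W$ is normal, and it preserves the positive cone. The use of an odd unimodular lattice below is in the spirit of Vinberg [Vi].

**Lemma 3.** *If $\delta\in M^*$ and $-2\le\delta^2<0$, then the reflection $s_\delta$ lies in $G$.*

*Proof.* The lattice $M$ is the even sublattice of the unimodular lattice $I=H\oplus E_8^2\oplus\mathbb Z\varepsilon$, where $\varepsilon^2=-1$. The last component of $\delta$ is $n\varepsilon/2$ with $n\in\mathbb Z$, so $\delta^2\equiv-n^2/4\pmod2$.

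If $4\mid n$, then $\delta$ is a $(-2)$-class of $M$ and $s_\delta\in W$. Otherwise put $e=\delta$ for even $n$ and $e=2\delta$ for odd $n$. Then $e\in I$ and $e^2=-1$.

By the classification of indefinite unimodular lattices, $e^\perp\subset I$ is $H\oplus E_8^2$ or $H\oplus\langle-1\rangle^{16}$. After conjugating by $W$, we may assume by (B) that this $H$ comes from an elliptic fibration with a section. Let $\iota$ be fibrewise inversion.

- In the first case, $M=H\oplus E_8^2\oplus\mathbb Z(2e)$. There are two fibres of type $II^*$. The map $\iota$ preserves their components and negates the Mordell–Weil group, so it acts as $s_e$.
- In the second case, $M=H\oplus D_{17}$, and $e$ is a coordinate vector of $\langle-1\rangle^{17}\supset D_{17}$. There is a fibre of type $I_{13}^*$, and $\iota$ negates its component group $\mathbb Z/4$. So $\iota$ acts as the nontrivial diagram automorphism of $D_{17}$. This is the reflection in a coordinate vector, which is $W$-conjugate to $s_e$.

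The section and the components of the reducible fibres are $(-2)$-curves, so $\iota$ is defined over $K$. ∎

*End of the proof of (b).* Let $A,A'\in M$ be relatively ample on $X,X'$ respectively. Choose $\gamma\in G$ to minimize the positive integer $A\cdot\gamma A'$, and put $B=\gamma A'$. We claim that $B$ is nef on every fibre of $X$.

Otherwise $B\cdot C<0$ for a $(-2)$-curve $C$ on some $X_p$. Let $\delta\in M^*$ be the orthogonal projection of $C$ to $M\otimes\mathbb Q$. The Hodge index theorem gives $\delta^2\ge-2$. Since $A\cdot\delta>0>B\cdot\delta$, the nonzero vector $\delta$ is orthogonal to a class of positive square, so $\delta^2<0$. By Lemma 3, $s_\delta\in G$. But
$$A\cdot s_\delta B=A\cdot B-\frac{2(A\cdot\delta)(B\cdot\delta)}{\delta^2}<A\cdot B,$$
which contradicts minimality.

Symmetrically, $\gamma^{-1}A$ is nef on every fibre of $X'$. Thus $\gamma$ takes $\gamma^{-1}A+A'$, which is relatively ample on $X'$, to $A+\gamma A'$, which is relatively ample on $X$. In particular, $\gamma$ preserves the ample cone of $S$. Its factor in $W$ is therefore trivial by (A), so it comes from an automorphism of $S$. By (C), that automorphism extends to an isomorphism $X\cong X'$ over $U$. ∎

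## Appendix A. A direct proof of Lemma 1

Let $N$ be the lattice generated by symbols $c_v$ with the intersection numbers of a tetrahedron, modulo its radical. Put $h=\sum c_v$, so that $h^2=4$. The equalities $h=\sum v_ic_v$ give three independent relations. The 18 non-corner classes span a lattice $R\cong A_3^6$ orthogonal to $h$. Hence $N$ has signature $(1,18)$.

*First, $N\cong M$* (compare [Do, §8]). Write elements of $V$ as words. The vertex $4000$, with the arms
$$(3010),\qquad(3001,\,2002),\qquad(3100,\,2200,\,1300,\,0400,\,0301),$$
forms an $\tilde E_8$ diagram. Let $F$ be its null vector. The coordinate permutation $(02)(13)$ gives a second $\tilde E_8$, orthogonal to the first.

Put $\sigma=c_{0202}$. Then $F$, $\sigma$ and the two $E_8$ subdiagrams span $H\oplus E_8^2$, so $N=H\oplus E_8^2\oplus\langle-d\rangle$ with $d$ even. The class $c_{2020}$ projects to $3\sigma+6F\in H$, of square $18$, and to a fundamental weight of square $-8$ in each $E_8$. Its last component has square $-2-18+16=-4$, which forces $d=4$.

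*Second, every $(-2)$-class $r\perp h$ lies in $R$.* Write $r$ in terms of the $c_v$, with corner coefficients $n_0,\dots,n_3$. Then $r\in R^*$, and its class in the copy of $A_3^*/A_3=\mathbb Z/4$ on the edge $ij$ is $\pm(n_i-n_j)$. If one of these six classes is nonzero, then at least three are. Each contributes at most $-3/4$ to $r^2$, giving $r^2\le-9/4$, which is false.

Now identify $N$ with the Néron–Severi lattice of the given surface. Using $\pm W$, make $h$ nef. Using the Weyl group of $R$, make the non-corner classes effective. Every curve of $h$-degree zero is then a positive root of $R$. The non-corner classes are the simple roots, so they are irreducible.

A corner class $c$ has $c^2=-2$ and $h\cdot c=1$, so it is effective. Write $c=\Gamma+Z$, with $\Gamma$ irreducible and $Z$ a nonnegative combination of non-corner curves. Then
$$-2\le\Gamma^2=-2-2c\cdot Z+Z^2.$$
Since $c\cdot Z\ge0$ and $R$ is negative definite, $Z=0$. ∎

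## Appendix B. The Calabi–Yau condition

In [DHNT1, Corollary 2.8] the theorem is used to describe Calabi–Yau threefolds up to birational equivalence; see also [DHNT2, Theorem 2.17]. The following criterion needs only part (a).

**Corollary.** *Suppose that $U\subset\mathbb P^1$, and let $y_1,\dots,y_l$ be the orders of the poles of $\lambda$. Then $X$ is birational to a projective threefold with $\mathbb Q$-factorial terminal singularities, trivial canonical sheaf and $H^1(\mathcal O)=0$ if and only if $d:=\sum\lceil y_j/4\rceil$ equals $2$.*

*Proof.* Write $\lambda=a/b^4$, where $a,b$ are binary forms of degrees $4d,d$, and $b$ vanishes to order $\lceil y_j/4\rceil$ at the $j$th pole. By (a), $X$ is birational to
$$Z:\quad x_0x_1x_2x_3=aw^4,\qquad x_0+x_1+x_2+x_3=bw.$$
This is a family of quartics in a $\mathbb P^3$-bundle over $\mathbb P^1$. So $H^1(\mathcal O_Z)=0$, and by adjunction $\omega_Z$ is the pull-back of $\mathcal O(d-2)$.

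We check that $Z$ is canonical at each point. Let $t$ be a local parameter on the base, and put $m=\operatorname{ord}_t a$.

- If $aw\ne0$, the fibre is smooth or nodal at the point, so $Z$ is smooth or compound Du Val.
- If $aw=0$ and some $x_i\neq0$, then $Z$ is locally $x_1\cdots x_k=t^m$ or $x_1\cdots x_k=t^mw^4$. These singularities are normal, toric and Gorenstein, hence canonical.
- If all $x_i=0$, then $b$ vanishes and $1\le m\le3$. Giving the $x_i$ weight $m$ and $t$ weight $4$ exhibits the germ as a deformation of $t^m=x_1x_2x_3(x_1+x_2+x_3)$. This is a cyclic cover of $\mathbb C^3$ branched along a union $\Delta$ of four general planes. Blowing up the origin is a log resolution of $(\mathbb C^3,(1-\frac1m)\Delta)$, with discrepancy $\frac4m-2>-1$. The cover is therefore klt [KM, Proposition 5.20] and Gorenstein, hence canonical. So are its deformations [Ka].

Thus the Kodaira dimension is zero exactly when $d=2$. In that case a crepant $\mathbb Q$-factorial terminalization of $Z$ [KM, Theorems 6.23 and 6.25] is the required model. ∎

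The criterion allows the pole orders $3,5,6,7$. They are absent from [DHNT1, Proposition 2.4], which tests one particular birational model. We do not redo that paper's explicit resolutions or Hodge number computations.
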